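\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\set}[1]{\mathbf{1}_{#1}}
\newcommand{\abs}[1]{\vert #1\vert}

\begin{document}

\title{A Converse to the Bichteler Dellacherie Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic integrators and arbitrage free processes can be defined in terms
of a $\sigma$ ideal of negligible sets, with no measure at hand. We prove
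that, on a countably generated $\sigma$ algebra, the Bichteler Dellacherie
theorem for continuous processes holds for such an ideal if and only if,
wherever an integrator has infinite variation, the negligible sets are the
null sets of a probability. The same is true, on any $\sigma$ algebra, of the
polar sets of a family of probabilities and of the null sets of a Maharam
submeasure. For arbitrary ideals the statement follows from the P-ideal
dichotomy and fails if there is a Suslin tree.
\end{abstract}

\maketitle

\section{Introduction}

Much of stochastic calculus depends on the underlying probability only
through its null sets. An equivalent change of measure alters neither the
class of semimartingales nor the stochastic integral, and the theorem of
Bichteler \cite{bichteler} and Dellacherie \cite{dellacherie} explains why:
semimartingales are the processes whose elementary integrals are bounded in
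probability. One is led to ask whether the measure can be dispensed with
altogether. Cassese \cite{cassese MF} bases asset pricing on a class of
negligible events. In \cite{cassese} he uses finitely additive
supermartingales to derive, from a pathwise condition on the elementary
integrals of $X$, a probability under which the product of $X$ with a
positive supermartingale is a quasimartingale; the null sets of this
probability are not prescribed. Vovk \cite{vovk} shows that Brownian motion
emerges from the impossibility of becoming infinitely rich by trading on a
continuous path. Quasi sure analysis \cite{soner}, \cite{nutz} works with the
polar sets of a family of measures, and Liebrich, Maggis and Svindland
\cite{liebrich} study what is implied for such a family when classical
duality theorems are postulated. In measure theory, the problem of
recognising the null sets of a probability goes back to von Neumann and
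Maharam \cite{maharam}. A combinatorial criterion is due to Kelley
\cite{kelley}, while Talagrand \cite{talagrand} proved that the existence of
a continuous submeasure is not enough. We show here that the Bichteler
Dellacherie theorem is itself such a criterion.

Throughout, $\F$ is a $\sigma$ algebra of subsets of $\Omega$ and
$\Ng\subset\F$ a $\sigma$ ideal with $\Omega\notin\Ng$. Its members are
called negligible, and ``a.e.'' refers to them. For $G\in\F\setminus\Ng$ we
put $\Ng_G=\{F\in\F:F\cap G\in\Ng\}$. Probabilities are countably additive,
$P(f)$ denotes expectation and $\lambda$ is Lebesgue measure. A probability
\textit{represents} $\Ng$ on a $\sigma$ algebra $\G\subset\F$ if its null
sets are exactly the negligible sets in $\G$; it then extends to
$\G\vee\Ng$. A set $K$ of measurable functions is \textit{bounded} if there
are constants $c_n>0$ such that
\begin{equation}
\label{bounded}
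\{\abs{f_n}>c_n\text{ for infinitely many }n\}\in\Ng
\qquad f_1,f_2,\ldots\in K
\end{equation}
If $P$ represents $\Ng$, this is boundedness in probability. Indeed, if $K$
is bounded in probability one may apply the Borel Cantelli lemma. If it is
not, there is $\epsilon>0$ such that, whatever the constants, one may choose
$f_n$ with $P(\abs{f_n}>c_n)>\epsilon$.

A filtration is an increasing, right continuous family $(\F_t:t\in[0,1])$ of
sub $\sigma$ algebras of $\F$ with $\Ng\subset\F_0$. Integrands apart, a
\textit{process} is always adapted, starts from $0$ and has continuous paths.
A simple integrand has the form $H=\sum_{i=1}^nh_i\set{]\tau_{i-1},\tau_i]}$,
with $\tau_0\leq\ldots\leq\tau_n\leq1$ stopping times and $h_i$ real and
$\F_{\tau_{i-1}}$ measurable; its integral $H\cdot X$ is defined path by
path. With $H$ ranging over simple integrands, let
$$
\K(X)=\{(H\cdot X)_1:\abs H\leq1\}\quad\text{and}\quad
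\V(X)=\{1+(H\cdot X)_1:1+H\cdot X\geq0\}
$$
The process $X$ is an \textit{integrator} if $\K(X)$ is bounded and is
\textit{viable} if $\V(X)$ is bounded. Viability is the absence of unbounded
profit with bounded risk \cite{karatzas kardaras}. Every local martingale is
viable but, unlike the martingale property, viability depends only on the
null sets. We say that $\Ng$ has the \textit{Bichteler Dellacherie property}
if, in every filtration, every integrator decomposes as
\begin{equation}
\label{BD}
X=M+A\qquad M\text{ viable},\quad A\text{ a.e. of finite variation}
\end{equation}
This property passes from $\Ng$ to $\Ng_G$: if $X$ is an integrator for
$\Ng_G$, then $\set GX$ is one for $\Ng$, and its viable part serves for $X$.

Let $G_X$ be the set on which the path of $X$ has infinite variation. If
$G_X$ is negligible then (\ref{BD}) holds with $M=0$, and nothing can be
learnt from it. Our main result, Theorem \ref{theorem converse}, is that this
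is the only way of doing without probability. Under a mild assumption, e.g.
that $\F$ is countably generated, $\Ng$ has the Bichteler Dellacherie
property if and only if $\Ng_{G_X}$ is represented by a probability for every
integrator with $G_X\notin\Ng$. The proof first extracts a Brownian motion
from a viable process and then hides a generating sequence of events in its
drift. Any decomposition of the resulting integrator assigns prices to these
events. The prices form a finitely additive supermartingale, whose limit
yields the measure.

If $H$ is simple, write
$H^{(m)}=\sum_{0\leq k<2^m}H_{k2^{-m}}\set{]k2^{-m},(k+1)2^{-m}]}$. This
operation moves each $\tau_i$ to the right by at most $2^{-m}$, so that, for
every continuous path $X$,
\begin{equation}
\label{dyadic}
H^{(m)}\cdot X\longrightarrow H\cdot X\qquad\text{uniformly on }[0,1]
\end{equation}
The following classical facts will be needed several times.

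\begin{lemma}
\label{lemma classical}
Let $P$ be a probability on a $\sigma$ algebra containing $\F_1$ which
vanishes on $\Ng$, and let martingale notions refer to the $P$ augmented
filtration.
\begin{enumerate}
\item[(\textit{i})] $\K(X)$ is bounded in probability if and only if $X$ is a
semimartingale.
\item[(\textit{ii})] Let $M$ be a semimartingale and $H$ predictable and $M$
integrable. If $x+H\cdot M\geq0$ and $y>x$, then $1+y^{-1}(H\cdot M)_1$ is a
limit in probability of elements of $\V(M)$.
\item[(\textit{iii})] If $M$ is a local martingale then $P(f)\leq1$ for
$f\in\V(M)$. If $M$ is a semimartingale with local martingale part $L$ and
$\V(M)$ is bounded in probability, then $dM=dL+\gamma\,d\langle L\rangle$
with $\gamma$ predictable and $\int_0^1\gamma^2d\langle L\rangle<\infty$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(\textit{i}) is the theorem of Bichteler and Dellacherie; augmenting the
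filtration is harmless by (\ref{dyadic}). For (\textit{ii}), choose simple
$H^n$ with $H^n\cdot M\to H\cdot M$ uniformly in probability and stop
$y+H^n\cdot M$ when it reaches $0$. The first claim in (\textit{iii}) holds
because a positive local martingale is a supermartingale. As for the second,
by (\textit{ii}) the terminal values of all positive integrals $1+H\cdot M$
are bounded in probability. The variation of that part of $M-L$ which is
singular to $\langle L\rangle$ has the form $H\cdot M$, and so do its
multiples; hence it vanishes and $dM=dL+\gamma\,d\langle L\rangle$. Let
$\gamma_n=\gamma\set{\{\abs\gamma\leq n\}}$ and
$T_n=\int_0^1\gamma_n^2d\langle L\rangle$. The stochastic exponential of
$\gamma_n\cdot M$ has terminal value $\exp(\beta^n_{T_n}+T_n/2)$ for some
Brownian motion $\beta^n$. This tends to $\infty$ in probability on
$\{T_n\to\infty\}$, which is therefore a null set.
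\end{proof}

Continuity of paths is used in an essential way, and no claim is made about
processes with jumps.

\section{Endogenous Brownian Motion}
\label{sec brownian}

A measurable map $\zeta$ from $\Omega$ to a measurable space $S$ will be
called \textit{dominated} by a $\sigma$ finite measure $q$ on $S$ if $q(E)=0$
implies $\{\zeta\in E\}\in\Ng$. We begin with two remarks on domination. The
second adapts the argument by which Ville \cite{ville} associated a gambling
system with each null set.

\begin{lemma}
\label{lemma exhaustion}
If $\zeta$ is dominated by $q$, then $\Ng$ is represented on $\sigma(\zeta)$
by a probability under which the law of $\zeta$ is absolutely continuous with
respect to $q$.
\end{lemma}

\begin{proof}
We may assume $q$ finite. Among the sets $E$ with $\{\zeta\in E\}\in\Ng$
there is one of maximal measure; call $D$ its complement. Then
$\{\zeta\in E\}\in\Ng$ if and only if $q(E\cap D)=0$. In particular $q(D)>0$,
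and $P(\zeta\in E)=q(E\cap D)/q(D)$ is well defined and represents $\Ng$.
\end{proof}

\begin{lemma}
\label{lemma ville}
Let the $\sigma$ algebra of $S$ be generated by a ring $\mathcal R$ on which
$q$ is finite and of which countably many members cover $S$. Let $K$ be
bounded. Assume that, for each $E\in\mathcal R$ and all positive numbers
$b_1,b_2,\ldots$ with $b_1q(E)<1$, there are $f_k\in K$ such that
\begin{equation}
\label{cover}
\{\zeta\in E\}\subset\bigcup_k\{f_k>b_k\}\qquad\text{a.e.}
\end{equation}
Then $\zeta$ is dominated by $q$.
\end{lemma}

\begin{proof}
Let $c_n$ be as in (\ref{bounded}) and let $(m,k)\mapsto n(m,k)$ be a
bijection of $\N^2$ onto $\N$. If $q(N)=0$, there is a sequence in
$\mathcal R$ with summable measures which covers each point of $N$ infinitely
often. Discard finitely many terms and group the others into consecutive
finite blocks, so as to obtain $E_m\in\mathcal R$ with
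$N\subset\limsup_mE_m$ and $c_{n(m,1)}q(E_m)<1$. Apply (\ref{cover}) to $E_m$
with $b_k=c_{n(m,k)}$ and label the resulting functions $f_{n(m,k)}$. Then
$f_n>c_n$ infinitely often, a.e. on $\{\zeta\in N\}$. This set is therefore
negligible.
\end{proof}

Let $W$ be Wiener measure on the space $C$ of continuous functions on $[0,1]$
vanishing at $0$. A \textit{Brownian motion for} $\Ng$ is a measurable map
$B:\Omega\to C$ such that $\{B\in E\}\in\Ng$ if and only if $W(E)=0$. Any
diffuse law on $\R$ is mapped to $W$ by some Borel function. By Lemma
\ref{lemma exhaustion}, a Brownian motion thus exists precisely when some
real random variable is dominated by $\lambda$. We call
$G\in\F\setminus\Ng$ a \textit{Brownian set} if $\Ng_G$ admits a Brownian
motion. By restricting or pasting dominated variables one sees that non
negligible measurable subsets and countable unions of Brownian sets are
Brownian.

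Let $\mathcal R_+$ be the ring of finite unions of bounded intervals
$[\alpha,\beta[\,\subset\R_+$. The next lemma is an elementary case of the
martingales of Az\'ema and Yor \cite{azema yor}.

\begin{lemma}
\label{lemma maximum}
Let $X$ be a process, $\rho\leq\tau\leq1$ stopping times and
$\zeta=\max_{\rho\leq t\leq\tau}(X_t-X_\rho)$. For each $E\in\mathcal R_+$
there is a simple integrand $H^E$, with $0\leq H^E\leq\set{]\rho,\tau]}$,
such that $H^E\cdot X\leq\lambda(E)$ and
\begin{equation}
\label{maximum}
(H^E\cdot X)_1\leq\lambda(E)+X_\tau-X_\rho-\zeta
\qquad\text{on }\{\zeta\in E\}
\end{equation}
\end{lemma}

\begin{proof}
Write $E$ as a disjoint union of intervals $[\alpha_i,\beta_i[$, put
$T(x)=\tau\wedge\inf\{t\geq\rho:X_t-X_\rho\geq x\}$ and let
$H^E=\sum_i\set{]T(\alpha_i),T(\beta_i)]}$. The $i$-th term never contributes
more than $\beta_i-\alpha_i$ to the integral. If
$\zeta\in[\alpha_i,\beta_i[$, its final contribution is
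$X_\tau-X_\rho-\alpha_i\leq(\beta_i-\alpha_i)+X_\tau-X_\rho-\zeta$.
\end{proof}

\begin{proposition}
\label{proposition viable}
If $M$ is viable, the set on which its path is not constant is negligible or
Brownian.
\end{proposition}

\begin{proof}
Fix $a>0$ and apply Lemma \ref{lemma maximum} with $\rho=0$ and
$\tau=1\wedge\inf\{t:\max_{s\leq t}M_s-M_t\geq a\}$. Let
$G_a=\{\zeta-M_\tau=a\}$. If $E\in\mathcal R_+$ is not empty, the function
$1-(H^E\cdot M)_1/\lambda(E)$ belongs to $\V(M)$ and is at least
$a/\lambda(E)$ on $G_a\cap\{\zeta\in E\}$. When $G_a\notin\Ng$, Lemma
\ref{lemma ville}, applied to $\Ng_{G_a}$ and $q=\lambda/a$, shows that $G_a$
is Brownian. A path which is not constant belongs, for some $n$, to the set
$G_{1/n}$ associated with $M$ or with $-M$.
\end{proof}

Proposition \ref{proposition viable} is a weak form of Vovk's theorem
\cite{vovk}, adapted to (\ref{bounded}). In an important special case the
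same conclusion requires no viability at all. A \textit{Maharam submeasure}
is a monotone, subadditive function $\nu:\F\to\R_+$ such that $\nu(F_n)\to0$
whenever $F_n\downarrow\varnothing$. It is countably subadditive and
continuous along monotone sequences. Its null sets form a $\sigma$ ideal with
the \textit{countable chain condition}, i.e. every disjoint family of non
negligible sets is countable. As in the case of a probability,
(\ref{bounded}) is equivalent to
$\lim_{c\to\infty}\sup_{f\in K}\nu(\abs f>c)=0$.

\begin{theorem}
\label{theorem submeasure}
Let $\Ng$ consist of the null sets of a Maharam submeasure $\nu$. If $X$ is
an integrator, then $G_X$ is negligible or Brownian.
\end{theorem}

\begin{proof}
A maximal disjoint family of Brownian sets is countable. The complement
$\Omega_0$ of its union contains no Brownian set, and it suffices to prove
that $G_X\cap\Omega_0\in\Ng$. Let $\zeta$ be any real random variable. By the
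chain condition there is a Lebesgue null Borel set $N$ such that
$\{\zeta\in N\}$ contains a.e. every set of the same form. The set
$\Omega_0\cap\{\zeta\notin N\}$ is then negligible, since otherwise it would
be Brownian. Thus on $\Omega_0$ every random variable takes its values, a.e.,
in a Lebesgue null set.

Fix $0=s_0<\ldots<s_m=1$ and let
$\zeta_k=\max_{s_{k-1}\leq t\leq s_k}(X_t-X_{s_{k-1}})$. There is an
increasing sequence $E_l\in\mathcal R_+$, with $\lambda(E_l)\leq1/m$, whose
union contains $\zeta_1,\ldots,\zeta_m$ a.e. on $\Omega_0$. On each interval
$]s_{k-1},s_k]$ use the integrand $1-H^{E_l}$, with $H^{E_l}$ given by Lemma
\ref{lemma maximum} for that interval. By (\ref{maximum}) the resulting
$f_l\in\K(X)$ satisfies
$$
f_l\geq\sum_k\zeta_k-1\geq\sum_k(X_{s_k}-X_{s_{k-1}})^+-1
\qquad\text{on }\bigcap_k\{\zeta_k\in E_l\}
$$
Letting $l\to\infty$ we obtain
$$
\nu\Big(\Omega_0\cap\Big\{\sum_k(X_{s_k}-X_{s_{k-1}})^+>c+1\Big\}\Big)
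\leq\sup_{f\in\K(X)}\nu(f>c)\qquad c>0
$$
Along dyadic partitions the sums increase to the positive variation of $X$,
which therefore obeys the same bound. Letting $c\to\infty$, the positive
variation, and with it the total variation, is finite a.e. on $\Omega_0$.
\end{proof}

A single integrator of infinite variation thus forces a Maharam submeasure to
have, on some sub $\sigma$ algebra, the null sets of Wiener measure. To reach
the whole of $\F$ we need the decomposition (\ref{BD}).

\section{The Pricing Supermartingale}
\label{sec pricing}

In a Brownian filtration markets are complete, so that the cost of hedging an
event is additive. We state this fact in the form required below. Suppose
that the path of $Y$ on $[0,T]$ is dominated by Wiener measure. Since the
augmented Brownian filtration is right continuous, the family
$\sigma(Y_s:s\leq t)\vee\Ng$ is right continuous at each $t<T$. By Lemma
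\ref{lemma exhaustion} and Girsanov's theorem, $\Ng$ is represented on
$\sigma(Y_s:s\leq T)$ by a probability under which $Y$ is a semimartingale.
Stochastic integrals on $[0,T]$ are taken under any representing probability;
they do not depend on its choice.

\begin{lemma}
\label{lemma price}
Let $Y$ be as above and $\F_t=\sigma(Y_s:s\leq t)\vee\Ng$ for $t\leq T$. Let
$M$ be viable and assume that $M-v\cdot Y$ is a.e. of finite variation on
$[0,T]$, for some deterministic step function $v>0$. For $F\in\F_T$ let
$\pi(F)$ be the infimum of those $x$ such that
$$
x+H\cdot M\geq0\text{ on }[0,T]\quad\text{and}\quad
x+(H\cdot M)_T\geq\set F\qquad\text{a.e.}
$$
for some predictable, $M$ integrable $H$. Then $\pi$ is a finite measure on
$\F_T$ whose null sets are the negligible ones. If $b,\epsilon>0$ and
$b\pi(F)<1$, there is an $\F_T$ measurable $f\in\V(M)$ such that
\begin{equation}
\label{hedge}
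\pi(F\cap\{f\leq b\})<\epsilon
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ represent $\Ng$ on $\F_T$. The local martingale part $\beta$ of $Y$
is a $P$ Brownian motion. Every $P$ local martingale is a constant plus an
integral with respect to $\beta$, because the representation property is
preserved by an absolutely continuous change of measure
\cite[III.5.24]{jacod}. By Lemma \ref{lemma classical}(\textit{iii}),
$dM=v(d\beta+\theta\,dt)$ with $\int_0^T\theta^2dt<\infty$. Let $Z>0$ be the
stochastic exponential of $-\theta\cdot\beta$. If $V=x+H\cdot M\geq0$, then
$ZV$ is a positive local martingale; hence $\pi(F)\geq P(Z_T\set F)$.

Conversely, write $P(Z_T\set F\vert\F_t)=P(Z_T\set F)+(\phi\cdot\beta)_t$ and
let $V_t$ be this martingale divided by $Z_t$. Then $V\geq0$, $V_T=\set F$
and, by It\^o's formula,
$$
dV=(\phi/Z+V\theta)(d\beta+\theta\,dt)=v^{-1}(\phi/Z+V\theta)\,dM
$$
Thus $\pi(F)=P(Z_T\set F)$, which proves the first claim. Choose $y$ with
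$\pi(F)<y<1/b$. On $F$ we have $1+y^{-1}(V_T-V_0)>1/y>b$, and (\ref{hedge})
follows from Lemma \ref{lemma classical}(\textit{ii}), applied on $[0,T]$.
\end{proof}

\begin{theorem}
\label{theorem separable}
Assume that $\Ng$ admits a Brownian motion and has the Bichteler Dellacherie
property. Then $\Ng$ is represented by a probability on every countably
generated sub $\sigma$ algebra of $\F$.
\end{theorem}

\begin{proof}
Let $B$ be the Brownian motion and $z=(z_j:j\in\N)$ the sequence of the
indicators of the generating sets. Put $t_j=1-2^{-j}$ and
$I_j=]t_{j-1},t_j]$ and define
\begin{equation}
\label{signal}
Y_t=B_t+\int_0^t\sum_j2^jz_j\set{I_j}(s)\,ds\quad(t<1),\qquad
X_t=\sum_j4^{-j}(Y_{t\wedge t_j}-Y_{t\wedge t_{j-1}})\quad(t\leq1)
\end{equation}
The $j$-th term of the last series is at most $4^{-j}(2\sup_t\abs{B_t}+1)$ in
modulus, so $X$ has continuous paths. The variables $z_1,\ldots,z_j$ divide
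$\Omega$ into at most $2^j$ cells. On each of them, $Y-B$ is a deterministic
Lipschitz function on $[0,t_j]$. By the Cameron Martin theorem, the path of
$Y$ on $[0,t_j]$ is then dominated by Wiener measure. Consequently
$\F_t=\sigma(X_s:s\leq t)\vee\Ng$ is a filtration, and
$\F_t=\sigma(Y_s:s\leq t)\vee\Ng$ for $t<1$.

We claim that $X$ is an integrator. Let $H$ be simple, with $\abs H\leq1$,
and fix $j$ and one of the above cells. On that cell each $H_s$ with
$s\leq t_j$ is a.e. equal to a Borel function, bounded by $1$, of
$(B_r:r\leq s)$. For $m\geq j$ the sum $\int_{I_j}H^{(m)}dB$ is thus a.e.
equal, on the cell, to $g_m(B)$, where $g_m$ is an elementary It\^o integral
on Wiener space and $W(\abs{g_m})\leq1$. By (\ref{dyadic}), $\abs{\int_{I_j}H\,dB}$
is a.e. bounded there by $\liminf_m\abs{g_m}(B)$, and
$W(\liminf_m\abs{g_m})\leq1$ by Fatou's lemma. The drift contributes at most
$1$ to $\abs{\int_{I_j}H\,dY}$. Summing over the cells and over $j$, we find
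a Borel function $g$ on $C$ such that
\begin{equation}
\label{majorant}
\abs{(H\cdot X)_1}\leq g(B)\quad\text{a.e.}\qquad\text{and}\qquad
W(g)\leq\sum_j4^{-j}(2^j+1)<2
\end{equation}
The Borel Cantelli lemma under $W$ now gives (\ref{bounded}) for $\K(X)$,
with $c_n=2^n$.

Write $X=M+A$ as in (\ref{BD}). Lemma \ref{lemma price} applies with $T=t_j$
and delivers a measure $\pi_j$ on $\F_{t_j}$. An integrand on $[0,t_j]$ may
be extended by $0$, so that
$$
\pi_j(F)\geq\pi_{j+1}(F)\qquad F\in\F_{t_j}
$$
In other words, $(\pi_j:j\in\N)$ is a finitely additive supermartingale in
the sense of \cite{cassese}. Let $\zeta_j$ be the indicator of
$\{Y_{t_j}-Y_{t_{j-1}}>1/2\}$ and $\zeta=(\zeta_j:j\in\N)$. If $E$ is a
clopen subset of $S=\{0,1\}^\N$, then $\{\zeta\in E\}\in\F_{t_j}$ for large
$j$ and we may define
$$
q(E)=\lim_j\pi_j(\zeta\in E)
$$
This set function is finitely additive. Since $S$ is compact, it extends to a
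finite Borel measure.

Let $E$ be clopen and let $b_1,b_2,\ldots$ be positive, with $b_1q(E)<1$. Put
$D_1=\{\zeta\in E\}$ and fix $j$ such that $D_1\in\F_{t_j}$ and
$b_1\pi_j(D_1)<1$. By (\ref{hedge}) we can choose recursively
$f_k\in\V(M)$ such that
$$
D_{k+1}=D_k\cap\{f_k\leq b_k\}\in\F_{t_j}\quad\text{and}\quad
\pi_j(D_{k+1})<2^{-k}\wedge b_{k+1}^{-1}
$$
Then $\bigcap_kD_k$ is $\pi_j$ null, hence negligible. This is (\ref{cover}),
and so $\zeta$ is dominated by $q$, by Lemma \ref{lemma ville}.

Finally, $Y_{t_j}-Y_{t_{j-1}}-z_j=B_{t_j}-B_{t_{j-1}}$ tends to $0$ at every
point of $\Omega$. Thus $z$ and $\zeta$ differ, at each point, in finitely
many coordinates. Let $\psi_1,\psi_2,\ldots$ enumerate the maps of $S$ which
flip a fixed finite set of coordinates. From
$\{z\in E\}\subset\bigcup_n\{\zeta\in\psi_n^{-1}E\}$ we see that $z$ is
dominated by $\sum_n2^{-n}q\circ\psi_n^{-1}$. Lemma \ref{lemma exhaustion}
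completes the proof.
\end{proof}

The process $Y$ is the familiar signal plus noise of filtering theory, and
the proof shows that a viable filter cannot exist without a prior. No
independence between $z$ and $B$ was needed. Moreover, the decomposition was
used for only one integrator, in its own filtration, and by (\ref{majorant})
this integrator obeys a much stronger bound than the definition requires.

\section{Large $\sigma$ Algebras}
\label{sec large}

When $\F$ is not countably generated, one would like to patch together the
probabilities given by Theorem \ref{theorem separable}. The most evident
obstruction is removed by the next result. It rests on It\^o's enlargement of
the Brownian filtration \cite[theorem VI.3]{protter}: under $W$, the process
$w_t-\int_0^t(w_1-w_s)(1-s)^{-1}ds$ is a Brownian motion in the filtration
enlarged by $w_1$. It follows that an elementary integral $g$, whose
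integrand is bounded by $1$ and adapted to that filtration, satisfies
\begin{equation}
\label{ito}
W(\abs g)\leq1+\int_0^1(1-s)^{-1/2}ds=3
\end{equation}

\begin{proposition}
\label{proposition ccc}
If $\Ng$ admits a Brownian motion and has the Bichteler Dellacherie property,
then it satisfies the countable chain condition.
\end{proposition}

\begin{proof}
Suppose that $(G_\alpha:\alpha<\omega_1)$ are disjoint and non negligible,
and let $B$ be the Brownian motion. Let $\G_t$ be generated by $\Ng$, by
$(B_s:s\leq t)$ and by all the variables $\set{G_\alpha}$ and
$\set{G_\alpha}B_1$. Put $\F_t=\bigcap_{s>t}\G_s$ for $t<1$, and $\F_1=\G_1$.
Processes and simple integrands, being left continuous, are adapted to
$(\G_t)$. A $\G_t$ measurable function involves only countably many indices
$\alpha$. On each of the corresponding sets $G_\alpha$ it is a.e. a Borel
function of $(B_s:s\leq t)$ and $B_1$. Outside their union it is a.e. a Borel
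function of $(B_s:s\leq t)$ alone.

Given simple integrands $H^n$ bounded by $1$, apply this remark to their
values at dyadic times. By (\ref{dyadic}), (\ref{ito}) and Fatou's lemma we
obtain a countable partition of $\Omega$ and, for each of its cells,
functions $g_n$ with $W(g_n)\leq3$ and $\abs{(H^n\cdot B)_1}\leq g_n(B)$ a.e.
on the cell. Hence $B$ is an integrator, with $c_n=2^n$. Write $B=M+A$ as in
(\ref{BD}).

Choose a set $G=G_\alpha$ whose index is involved in none of the variables
$M_t$ with $t$ dyadic. Then $M$ is adapted to
$\F'_t=\sigma(B_s:s\leq t)\vee\Ng_G$. If $H$ is simple for $(\F'_t)$, then
$\set GH$ is simple for $(\F_t)$. Thus $M$ is viable for $(\F'_t)$ and
$\Ng_G$, and Lemma \ref{lemma price} gives a measure $\pi$ on $\F'_1$. The
law of $B_1$ under $\pi$ is diffuse. Given $b>0$, divide $\R$ into finitely
many intervals $J_i$ with $b\pi(B_1\in J_i)<1$. Let $H^i$ be integrands
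realising (\ref{hedge}) for $F=\{B_1\in J_i\}$, with errors adding up to less
than $\pi(\Omega)/2$. Since $G\cap\{B_1\in J_i\}\in\F_0$, the integrand
$$
H=\sum_i\set{G\cap\{B_1\in J_i\}}H^i
$$
is simple for $(\F_t)$. Moreover $1+H\cdot M\geq0$, and $f=1+(H\cdot M)_1$
satisfies $\pi(f>b)>\pi(\Omega)/2$. Letting $b$ run through any sequence of
constants $c_n$, we obtain a set in (\ref{bounded}) which has positive $\pi$
measure. This contradicts the viability of $M$.
\end{proof}

A second obstruction is set theoretic. Maharam \cite{maharam} observed that
a Suslin tree gives a negative answer to von Neumann's problem, and it has a
similar effect here. If $\I$ is a $\sigma$ ideal on a measurable space
$(S,\Sigma)$, consider
\begin{equation}
\label{product}
\Omega=S\times[0,1],\quad\F=\Sigma\otimes\mathcal B([0,1]),\quad
\Ng=\big\{F\in\F:\{s:\lambda(F_s)>0\}\in\I\big\}
\end{equation}
where $F_s$ is the section of $F$ at $s$. The second coordinate is dominated
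by $\lambda$, so this ideal admits a Brownian motion.

\begin{theorem}
\label{theorem suslin}
If there is a Suslin tree, then there is a $\sigma$ ideal which admits a
Brownian motion and has the Bichteler Dellacherie property, but is not
represented on $\F$ by any probability.
\end{theorem}

\begin{proof}
A Suslin tree yields an atomless, complete Boolean algebra with the countable
chain condition in which any countably many partitions of unity have a common
refinement \cite[chapter 30]{jech}. By the Loomis Sikorski theorem write it
as $\Sigma/\I$, and define $\Ng$ by (\ref{product}). Any countable family in
$\F$ depends on countably many members of $\Sigma$. There are therefore
countably many disjoint sets $S_k\in\Sigma\setminus\I$, covering $S$ up to a
member of $\I$, on each of which the sections of all sets in the family are
constant. We shall say that $(S_k)$ \textit{decides} the family. Choosing
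$s_k\in S_k$, a multiple of $F\mapsto\sum_k2^{-k}\lambda(F_{s_k})$ represents
$\Ng$ on the $\sigma$ algebra generated by the family. On the other hand, a
probability representing $\Ng$ on $\F$ would have an atomless marginal on
$\Sigma$, and some real function on $S$ would have a diffuse law. This is
impossible, since each measurable function on $S$ is constant on some set not
in $\I$.

Let $X$ be an integrator in a filtration $(\F_t)$. Fix a dyadic time $r$, an
integer $n$ and a finite union $D$ of intervals with rational endpoints.
Consider the sets $\{s:\lambda(F_s\triangle D)<1/n\}$ with $F\in\F_r$. By the
chain condition, countably many of them have a union which contains each of
the others modulo $\I$. Collect the corresponding sets $F$, for all $n$ and
$D$, in a countable family $\C_r\subset\F_r$. Then, for each $F\in\F_r$,
\begin{equation}
\label{dense}
\inf_{F'\in\C_r}\lambda(F_s\triangle F'_s)=0
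\qquad\text{for all }s\text{ outside a member of }\I
\end{equation}
Let $(\HH_t)$ be the smallest filtration to which $X$ is adapted and such
that $\C_r\subset\HH_r$ for all dyadic $r$. Then $\HH_t\subset\F_t$, and
$\HH_1$ is generated by $\Ng$ and a countable family. Some probability $P$
thus represents $\Ng$ on $\HH_1$. By Lemma \ref{lemma classical}(\textit{i}),
$X=M+A$ with $A$ of finite variation and $M$ a local martingale for $P$ and
$(\HH_t)$. It remains to show that $M$ is viable in the larger filtration
$(\F_t)$.

Let $H^n$ be simple for $(\F_t)$, with $1+H^n\cdot M\geq0$. Choose $(S_k)$
deciding all the families $\C_r$ and all the sets $\{H^n_r\leq a\}$, with $r$
dyadic and $a$ rational, and fix $k$. By (\ref{dense}) and the Borel Cantelli
lemma, $\{H^n_r\leq a\}$ agrees a.e. on $S_k\times[0,1]$ with the lower limit
of a sequence in $\C_r$. Hence $H^n_r$ agrees a.e. on $S_k\times[0,1]$ with
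an $\HH_r$ measurable function, and $(H^n)^{(m)}$ with an integrand
$\tilde H^{n,m}$ which is simple for $(\HH_t)$. Let $V^{n,m}$ be the process
$2+\tilde H^{n,m}\cdot M$ stopped on reaching $0$, and let
$g_n=\liminf_mV^{n,m}_1$. By Lemma \ref{lemma classical}(\textit{iii}) and
Fatou's lemma, $P(g_n)\leq2$. By (\ref{dyadic}), a.e. on $S_k\times[0,1]$ no
stopping occurs for large $m$, and $g_n=2+(H^n\cdot M)_1$. It follows that
$1+(H^n\cdot M)_1\leq2^n$ eventually, a.e. on $S_k\times[0,1]$. As $k$ is
arbitrary, $M$ is viable.
\end{proof}

\section{The Converse of the Bichteler Dellacherie Theorem}
\label{sec converse}

In view of Theorem \ref{theorem suslin}, some restriction is needed. The
first three cases below cover the ideals usually met in analysis, and the
fourth places no restriction on $\Ng$.

\begin{assumption}
\label{Ass}
At least one of the following holds:
\begin{enumerate}
\item[(\textit{a})] $\F$ is generated by $\Ng$ and a countable family;
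\item[(\textit{b})] $\Ng$ consists of the polar sets of a family
$\mathcal P$ of probabilities on $\F$, i.e. of the sets which are null for
every $P\in\mathcal P$;
\item[(\textit{c})] $\Ng$ consists of the null sets of a Maharam submeasure;
\item[(\textit{d})] the P-ideal dichotomy of Todorcevic \cite{todorcevic} is
assumed.
\end{enumerate}
\end{assumption}

Two known theorems enter the last two cases. A submeasure $\nu$ is uniformly
exhaustive if, for each $\epsilon>0$, there is a bound on the number of
disjoint sets with $\nu>\epsilon$. Kalton and Roberts \cite{kalton} proved
that there is then a finitely additive measure $\mu$ such that $\mu(F_n)\to0$
if and only if $\nu(F_n)\to0$. A complete Boolean algebra with the countable
chain condition is weakly distributive if, for any sequence of partitions of
unity, there is a partition of unity each member of which meets only finitely
many members of each given partition. Balcar, Jech and Paz\'ak \cite{balcar}
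and Veli\v{c}kovi\'c \cite{velickovic} proved that, under the P-ideal
dichotomy, every such algebra carries a strictly positive Maharam submeasure.
This is the only consequence of the dichotomy that we use.

\begin{lemma}
\label{lemma patch}
Let Assumption \ref{Ass} hold and let $\Ng$ have the Bichteler Dellacherie
property. If $G$ is Brownian, then $\Ng_G$ is represented on $\F$ by a
probability.
\end{lemma}

\begin{proof}
All hypotheses pass to $\Ng_G$, so we may take $G=\Omega$. Case (\textit{a})
is Theorem \ref{theorem separable}. In the other cases we also use
Proposition \ref{proposition ccc}, by which $\F/\Ng$ is complete and each
supremum in it is attained along a countable subfamily.

In case (\textit{b}), each $P\in\mathcal P$ has a largest null set $N_P$
modulo $\Ng$. The infimum of these sets is polar, so
$\bigcap_nN_{P_n}\in\Ng$ for some sequence in $\mathcal P$. Then
$\sum_n2^{-n}P_n$ represents $\Ng$.

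In case (\textit{c}), suppose that $\nu$ is not uniformly exhaustive. This is
witnessed, for some $\epsilon>0$, by countably many sets. By Theorem
\ref{theorem separable}, a probability $P$ represents $\Ng$ on the $\sigma$
algebra they generate. Among them we find sets $F_n$ with
$\nu(F_n)>\epsilon$ and $P(F_n)\leq2^{-n}$. Then $\limsup_nF_n$ is $P$ null
but has submeasure at least $\epsilon$, a contradiction. The theorem of
Kalton and Roberts thus applies. The measure it provides has the null sets of
$\nu$ and is countably additive because $\nu$ is continuous.

In case (\textit{d}), take a sequence of countable measurable partitions of
$\Omega$ and let $P$ represent $\Ng$ on the $\sigma$ algebra they generate.
For each $m$ this $\sigma$ algebra contains a set $D_m$, with
$P(D_m)>1-1/m$, which meets only finitely many cells of each partition. The
sets $D_m$ cover $\Omega$ a.e. Hence $\F/\Ng$ is weakly distributive, and we
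are back to case (\textit{c}).
\end{proof}

\begin{theorem}
\label{theorem converse}
Under Assumption \ref{Ass} the following are equivalent:
\begin{enumerate}
\item[(\textit{i})] $\Ng$ has the Bichteler Dellacherie property;
\item[(\textit{ii})] for every integrator $X$, in any filtration, either
$G_X$ is negligible or there is a probability $P$ on $\F$ such that
$$
P(F)=0\quad\text{if and only if}\quad F\cap G_X\in\Ng\qquad F\in\F
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (\textit{i}) and let $X=M+A$ be an integrator with $G_X\notin\Ng$. The
path of $M$ is not constant a.e. on $G_X$. Hence $G_X$ is Brownian, by
Proposition \ref{proposition viable}, and Lemma \ref{lemma patch} gives
(\textit{ii}).

Assume (\textit{ii}) and let $X$ be an integrator. If $G_X\in\Ng$, take
$M=0$. Otherwise $\K(X)$ is bounded in $P$ probability, so that $X$ is a $P$
semimartingale. Let $L$ be its local martingale part and put
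$M=\set{G_X}L$. Let $G_t\in\F_t$ be the set on which $X$ has infinite
variation on $[0,t]$. On $G_X\setminus G_t$ the path of $L$ is a.s. of finite
variation on $[0,t]$, and so $L_t=0$ there. Thus $M_t=\set{G_t}L_t$ a.e.
Since $L_t$ agrees a.e. on $G_X$ with an $\F_t$ measurable function, $M$ is
adapted to $(\F_t)$. Clearly $X-M$ is a.e. of finite variation. Each
$f\in\V(M)$ equals $1$ outside $G_X$ and satisfies $P(f)\leq1$. Hence $M$ is
viable, with $c_n=2^n$.
\end{proof}

The first consequence is a criterion for the problem of von Neumann.

\begin{corollary}
\label{corollary neumann}
Under Assumption \ref{Ass}, $\Ng$ is the ideal of null sets of an atomless
probability on $\F$ if and only if it has the Bichteler Dellacherie property
and some integrator is a.e. of infinite variation.
\end{corollary}

\begin{proof}
An atomless probability carries a Brownian motion, and Lemma
\ref{lemma classical} gives the direct implication. Conversely, $\Omega$ is
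Brownian by Proposition \ref{proposition viable}, so the probability given by
Theorem \ref{theorem converse} is atomless.
\end{proof}

Suslin trees exist in the constructible universe, while the P-ideal dichotomy
is consistent relative to a supercompact cardinal \cite{jech},
\cite{todorcevic}. Granting the consistency of such a cardinal, Theorem
\ref{theorem suslin} shows that ZFC cannot decide whether Theorem
\ref{theorem converse} and Corollary \ref{corollary neumann} hold for all
$\sigma$ ideals.

For a family of measures the result can be stated in classical terms. A
common martingale part is out of the question already for two equivalent
measures, whereas a common viable part exists whenever the family is
dominated. There are no other cases.

\begin{corollary}
\label{corollary robust}
Let $\Ng$ consist of the polar sets of $\mathcal P$. Assume that some process
is, under every $P\in\mathcal P$, a semimartingale a.s. of infinite
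variation. The following are equivalent:
\begin{enumerate}
\item[(\textit{i})] $\mathcal P$ is dominated by a single probability;
\item[(\textit{ii})] in any filtration, each process which is a
semimartingale under every $P\in\mathcal P$ has a decomposition $M+A$ such
that, under every $P\in\mathcal P$, $A$ is a.s. of finite variation and
$\V(M)$ is bounded in probability.
\end{enumerate}
\end{corollary}

\begin{proof}
A bounded set is bounded in probability under each $P\in\mathcal P$. For the
sets $\K(X)$ and $\V(M)$ the converse holds, with $c_n=2^n$. Indeed, a $P$
semimartingale coincides, with probability arbitrarily close to $1$, with a
stopped process whose integrals are bounded in $L^1(P)$, and the Borel
Cantelli lemma applies. If $\V(M)$ is bounded in $P$ probability then, being
convex, it satisfies $\sum_n2^{-n}f_n<\infty$ a.s. for any $f_n\in\V(M)$.
Thus (\textit{ii}) is the Bichteler Dellacherie property of $\Ng$. By the
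theorem of Halmos and Savage \cite{halmos}, (\textit{i}) holds if and only if
$\Ng$ is represented on $\F$. Theorem \ref{theorem converse} now applies.
\end{proof}

Statement (\textit{ii}) therefore fails for the laws of $aB$, with $B$ a
Brownian motion and $1\leq a\leq2$, the simplest model of uncertain
volatility. For submeasures, finally, the characterisation may be phrased
without reference to integrators.

\begin{corollary}
\label{corollary maharam}
The null sets of a Maharam submeasure have the Bichteler Dellacherie property
if and only if $\Ng_G$ is represented on $\F$ for every Brownian set $G$.
There is a Maharam submeasure which admits a Brownian motion and whose null
sets do not have this property.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{lemma patch}; sufficiency follows from Theorems
\ref{theorem submeasure} and \ref{theorem converse}. By
\cite[theorem 1.2]{talagrand} and the Loomis Sikorski theorem, there is a
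Maharam submeasure $\nu$ on a space $(S,\Sigma)$ whose null ideal $\I$ is not
represented by a probability. The ideal (\ref{product}) consists of the null
sets of the Maharam submeasure
$$
F\mapsto\inf\{\epsilon>0:\nu(\{s:\lambda(F_s)>\epsilon\})\leq\epsilon\}
$$
It admits a Brownian motion. It is not represented on $\F$, since the first
marginal of a representing probability would represent $\I$.
\end{proof}

\end{document}
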